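# Sharp propagation of the Wigner wave front set for Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordero, Giacchi and Rodino proved that the Wigner wave front set follows the classical flow when a quadratic Hamiltonian is perturbed by a bounded smooth symbol. We give a necessary and sufficient condition for such a law, for all Hamiltonians with bounded derivatives of order at least two, plus rough bounded terms. The flow must be asymptotically linear, and odd up to a bounded error. For a potential homogeneous of degree $m\in(1,2)$ at infinity, the law holds exactly when the potential is even. We also find the exact range of validity of their Wigner kernel estimate. Finally, we extend their factorization of the propagator to unbounded perturbations, with the optimal regularity index.

## 1. Known and new results

Put $n=2d$, $\langle z\rangle=1+|z|$ and $[z]=z/|z|$, and let $\mathbb S$ be the unit sphere of $\mathbb R^n$. An invertible matrix $\chi$ acts on $\mathbb S$ by $\omega\mapsto[\chi\omega]$. As in [1], $\pi(x,\xi)f(y)=e^{2\pi i\xi\cdot y}f(y-x)$, $\mathrm{Op}$ is the Weyl quantization, and $\mu$ is the metaplectic representation. We write $M^{\infty,q}_s$ for the modulation space $M^{\infty,q}_{1\otimes v_s}(\mathbb R^n)$, and set $M^{\infty,1}_\infty=\bigcap_sM^{\infty,1}_s=S^0_{0,0}$.

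For $\mathcal A\in Sp(2d,\mathbb R)$ and $f\in L^2(\mathbb R^d)$, let $W_{\mathcal A}f=\mu(\mathcal A)(f\otimes\bar f)$. Examples are
$$W_\tau f(x,\xi)=\int f(x+\tau y)\overline{f(x-(1-\tau)y)}e^{-2\pi iy\cdot\xi}dy$$
and the Wigner distribution $W=W_{1/2}$.

A direction $\omega\in\mathbb S$ lies outside $WF^r_{\mathcal A}(f)$ if
$$\int_\Gamma\langle z\rangle^{2r}|W_{\mathcal A}f(z)|^2dz<\infty$$
for some open cone $\Gamma\ni\omega$. Requiring one cone to work for all $r$ defines $WF^\infty_{\mathcal A}(f)$, the wave front set of [1, 2]. By compactness it is the closure of $\bigcup_{r<\infty}WF^r_{\mathcal A}(f)$, so identities for all finite $r$ extend to $r=\infty$. For $W$ we omit the subscript.

### Known results

Let $H=\mathrm{Op}(Q+\sigma)$, where $Q$ is a real quadratic form with flow $\chi_t$. Section 7 of [1] has three main statements.

1. **Factorization.** If $\sigma\in M^{\infty,q}_s$ and $0<q\le1$, then $e^{itH}=\mu(\chi_t)\mathrm{Op}(\sigma_t)$ with $\sigma_t\in M^{\infty,q}_s$. The case $q=1$ is due to Cordero, Gröchenig, Nicola and Rodino [3].
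2. **Kernel estimate.** If $\sigma\in S^0_{0,0}$ and $\mathcal A$ is covariant and shift-invertible, the $\mathcal A$-Wigner kernel of $e^{itH}$ is concentrated along $\chi_t$, in the sense of Theorem 2(d) below.
3. **Propagation.** Under the same hypotheses, $WF^\infty_{\mathcal A}(e^{itH}f)=WF^\infty_{\mathcal A}(\mu(\chi_t)f)$. The right side is written $\chi_tWF_{\mathcal A_t}(f)$ in [1]. In particular, $WF^\infty(e^{itH}f)=\chi_tWF^\infty(f)$.

Giacchi and Tramontana [4] removed the restrictions on $\mathcal A$, treated cross distributions, and defined finite-order wave front sets. They also note that their theory extends to $\sigma$ in weighted Sjöstrand classes. Giacchi, Rodino and Tramontana [5] treated complex quadratic Hamiltonians. In all these results the flow is linear and the perturbation is bounded.

For nonlinear flows, [6] estimates the Wigner kernel after Gaussian smoothing. That smoothing removes the interference terms which $WF$ detects. I know of no earlier propagation theorem for $WF$ with unbounded non-quadratic perturbations, and of no converse.

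### New results

Throughout,
$$H=\mathrm{Op}(h+\sigma),\qquad h\in C^\infty(\mathbb R^n;\mathbb R),\qquad \partial^\alpha h\in L^\infty\ \text{ for }|\alpha|\ge2 .$$
Let $\Phi_t$ be the flow of $2\pi\dot x=-\nabla_\xi h$, $2\pi\dot\xi=\nabla_xh$. In Theorems 1 and 2 and Corollary 3, $\sigma\in M^{\infty,1}_s$ with $0<s\le\infty$, and $\sigma$ may be complex.

**Theorem 1.** *Fix $t$, and put $T=e^{itH}$ and $\Phi=\Phi_t$. The following are equivalent.*

*(a) For some $r\in(0,s]$, the set $WF^r(Tf)$ depends only on the set $WF^r(f)$, for $f\in L^2$.*

*(b) There is $\chi\in Sp(d,\mathbb R)$ with $WF^r(Tf)=\chi WF^r(f)$ for all $f\in L^2$ and all $r\in(0,s]$.*

*(c) There is $\chi\in Sp(d,\mathbb R)$ such that, for every $\varepsilon>0$,*
$$|\Phi(a)+\Phi(b)-\chi(a+b)|\le\varepsilon|a+b|+C_\varepsilon\qquad(a,b\in\mathbb R^n).\tag{1}$$

*The matrices in (b) and (c) coincide. The range $r\le s$ cannot be enlarged in general.*

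Since $\Phi$ is Lipschitz, (1) is equivalent to the pair of conditions
$$\sup_a|\Phi(a)+\Phi(-a)|<\infty,\qquad \sup_c|\Phi(c+u)-\Phi(c)-\chi u|=o(|u|)\quad(|u|\to\infty).\tag{2}$$

Given $\chi\in Sp(d,\mathbb R)$, put $S=T\mu(\chi)^{-1}$ and $\bar Sf=\overline{S\bar f}$. Let $k_{\mathcal A}$ be the Schwartz kernel of $\mu(\mathcal A)(S\otimes\bar S)\mu(\mathcal A)^{-1}$, so that
$$W_{\mathcal A}(Tf)(z)=\int k_{\mathcal A}(z,w)\,W_{\mathcal A}(\mu(\chi)f)(w)\,dw .$$
For covariant $\mathcal A$ this is the kernel of [1], up to a linear change of the variable $w$.

**Theorem 2.** *With $T,\Phi,\chi$ as above, the following are equivalent.*

*(a) $\Phi-\chi$ is bounded.*

*(b) $WF^r_{\mathcal A}(Tf)=WF^r_{\mathcal A}(\mu(\chi)f)$ for all $f\in L^2$, $\mathcal A\in Sp(2d,\mathbb R)$ and $r\in(0,s]$.*

*(c) For one $r\in(0,s]$ and one $\tau\in(0,1)\setminus\{\frac12\}$, the identity in (b) holds for all $f$, both for $W$ and for $W_\tau$.*

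*If $s\ge2$, they are also equivalent to each of the following.*

*(d) For all $\mathcal A$ and all integers $0\le N\le s/2$, $(1+|z-w|^2)^Nk_{\mathcal A}(z,w)$ is the kernel of a bounded operator on $L^2(\mathbb R^n)$.*

*(e) The conclusion of (d) holds for $W$ and $N=1$.*

**Corollary 3.** *Let $h=Q+p$, where $Q$ is a real quadratic form with flow $\chi_t$.*

*(i) Suppose that $\sup_c|\nabla p(c+u)-\nabla p(c)|=o(|u|)$ as $|u|\to\infty$, and that the odd part of $p$ has bounded gradient. Then $WF^r(e^{itH}f)=\chi_tWF^r(f)$ for all $t$, all $f\in L^2$ and all $r\in(0,s]$.*

*(ii) If $\nabla p$ is bounded, the conditions of Theorem 2 hold for all $t$, with $\chi=\chi_t$.*

*(iii) Let $H=\Delta+V(x)+\mathrm{Op}(\sigma)$, where $V$ is real, smooth, and positively homogeneous of degree $m\le2$ on $|x|\ge1$.*

- *If $m\le1$, the conditions of Theorem 1 hold for all $t$.*
- *If $1<m<2$ and $t\ne0$, they hold at time $t$ if and only if $V$ is even on $|x|\ge1$.*
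- *If $m=2$, they hold for all $t$ if and only if $V$ is a quadratic form on $|x|\ge1$.*

For example, let $0<\varepsilon<1$. The propagation law holds if $V=|x|^{2-\varepsilon}$ at infinity, although the kernel estimate then fails for $t\neq0$. If $V=x_1|x|^\varepsilon$ at infinity, no propagation law exists at any $t\ne0$.

**Theorem 4.** *Let $h=Q+p$ with $\nabla p$ bounded, and let $0<q\le1$ and $0\le s<\infty$. If $\sigma\in M^{\infty,q}_{s+1/q-1}$, then for every $t$*
$$e^{itH}=\mu(\chi_t)\mathrm{Op}(\sigma_t),\qquad\sigma_t\in M^{\infty,q}_s.\tag{3}$$
*The index is optimal. If $d=1$, $t>0$ and $0\le\lambda<s+1/q-1$, there is a real periodic potential $V(x)\in M^{\infty,q}_\lambda$ such that (3) fails for $H=\Delta+V$.*

Taking $\lambda=s$ shows that the factorization statement in the arXiv version of [1] is false for $q<1$. Theorem 4 is its sharp replacement. The results of [1] for $S^0_{0,0}$ are unaffected.

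## 2. Phase-space tools

Let $g(x)=2^{d/4}e^{-\pi|x|^2}$ and $\mathcal Vf(a)=(f,\pi(a)g)$. The map $\mathcal V:L^2(\mathbb R^d)\to L^2(\mathbb R^n)$ is an isometry, and $|\mathcal Vf|\le|\mathcal Vf|*|\mathcal Vg|$; see [7]. A bounded operator $T$ has Gabor matrix $K_T(b,a)=(T\pi(a)g,\pi(b)g)$, and
$$\mathcal VTf(b)=\int K_T(b,a)\mathcal Vf(a)\,da .$$

We use two published results.

**Fact A** (Tataru [8], Koch–Tataru [9]). The unitary group $U_0(t)=e^{it\mathrm{Op}(h)}$ satisfies $|K_{U_0(t)}(b,a)|\le C_N\langle b-\Phi_ta\rangle^{-N}$ for every $N$, locally uniformly in $t$.

For $C_k=k+[0,1)^n$ put
$$\|\Theta\|_{q,s}^q=\sum_{k\in\mathbb Z^n}\langle k\rangle^{sq}\sup_{C_k}|\Theta|^q .$$

**Fact B** (Gröchenig [10] for $q=1$; Bastianoni–Cordero [11], see also [12]). Let $0<q\le1$ and $0\le s<\infty$. Then $\sigma\in M^{\infty,q}_s$ if and only if $|K_{\mathrm{Op}(\sigma)}(b,a)|\le\Theta(b-a)$ for some $\Theta$ with $\|\Theta\|_{q,s}<\infty$.

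For a smooth bi-Lipschitz symplectomorphism $\Phi$, such as $\Phi_t$, define
$$\|T\|_{\Phi,s}=\max\Big\{\sup_a\int|K_T(b,a)|\langle b-\Phi a\rangle^sdb,\ \sup_b\int|K_T(b,a)|\langle b-\Phi a\rangle^sda\Big\}.$$
Let $\mathcal F(\Phi,s)$ be the class where this is finite, and let $\mathcal F(\Phi,\infty)=\bigcap_s\mathcal F(\Phi,s)$. Composing kernels gives
$$\|T_1T_2\|_{\Phi_1\circ\Phi_2,s}\le\max(1,\operatorname{Lip}\Phi_1)^s\,\|T_1\|_{\Phi_1,s}\|T_2\|_{\Phi_2,s}.\tag{4}$$
Also $\mu(\chi)\in\mathcal F(\chi,\infty)$, because $|K_{\mu(\chi)}(b,a)|=|\mathcal V(\mu(\chi)g)(b-\chi a)|$.

If $T\in\mathcal F(\Phi,s)$ with $s<\infty$, and $\varphi\in\mathcal S$, then
$$\sup_a\big\|\langle\cdot-\Phi a\rangle^s\,\mathcal V(T\pi(a)\varphi)\big\|_{L^p}<\infty\qquad(1\le p\le\infty).\tag{5}$$
For $p=1$, use $|\mathcal V(\pi(a)\varphi)(a')|=|\mathcal V\varphi(a'-a)|$ and $\langle b-\Phi a\rangle\lesssim\langle b-\Phi a'\rangle\langle a'-a\rangle$. The other $p$ follow from $|\mathcal Vf|\le|\mathcal Vf|*|\mathcal Vg|$.

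**Lemma 5.** *If $\sigma\in M^{\infty,1}_s$, then $e^{itH}\in\mathcal F(\Phi_t,s)$ for all $t$.*

*Proof.* We use the Dyson series, as in [3]. Put $B(\theta)=U_0(-\theta)\mathrm{Op}(\sigma)U_0(\theta)$. Then $e^{itH}=U_0(t)P(t)$, where
$$P(t)=I+\sum_{m\ge1}i^m\int_0^t\int_0^{\theta_1}\!\!\cdots\int_0^{\theta_{m-1}}B(\theta_1)\cdots B(\theta_m)\,d\theta_m\cdots d\theta_1.\tag{6}$$
We may assume $s<\infty$. By Facts A and B and (4), $\|B(\theta)\|_{\mathrm{id},s}\le C$ for $|\theta|\le|t|$. So the $m$-th term has norm at most $(C|t|)^m/m!$. Hence $P(t)\in\mathcal F(\mathrm{id},s)$, and (4) finishes the proof. ∎

The equivalences in Theorems 1 and 2 use only that $T$ is invertible on $L^2$, with
$$T\in\mathcal F(\Phi,s),\qquad T^{-1}\in\mathcal F(\Phi^{-1},s),\qquad s>0.\tag{7}$$
We prove them for every such $T$.

## 3. Wave front sets and pairs of points

For $a=(a_1,a_2)$ and $b=(b_1,b_2)$ in $\mathbb R^n$, let
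$$L(a,b)=Ea+Fb$$
be the first $n$ coordinates of $\mathcal A(a_1,b_1,a_2,-b_2)$. For $W_\tau$ we have $E=\operatorname{diag}((1-\tau)I,\tau I)$ and $F=I-E$. In particular, $L(a,b)=(a+b)/2$ for $W$.

Let $\nu_f$ be the image under $L$ of the finite measure $|\mathcal Vf(a)\mathcal Vf(b)|^2da\,db$.

Fix $0<r<\infty$. For an open cone $\Gamma$ put $m_\Gamma(z)=1+1_\Gamma(z)\langle z\rangle^r$. Write $\Gamma'\Subset\Gamma$ if $\overline{\Gamma'}\cap\mathbb S\subset\Gamma$. In that case there is $\delta>0$ such that
$$\rho\ge1,\quad|z-w|\le\delta|w|+\rho\quad\Longrightarrow\quad m_{\Gamma'}(z)\lesssim\rho^r m_\Gamma(w).\tag{8}$$
This is clear if $z\notin\Gamma'$ or $w\in\Gamma$. Otherwise $|z-w|\ge\delta(|z|+|w|)$ for a suitable $\delta$, and so $|z|\le\rho/\delta$.

**Lemma 6.** *We have $\omega\notin WF^r_{\mathcal A}(f)$ if and only if $\int m_\Gamma^2\,d\nu_f<\infty$ for some open cone $\Gamma\ni\omega$.*

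*Proof.* Put $(z,\zeta)=\mathcal A(a_1,b_1,a_2,-b_2)$. The operator $\mu(\mathcal A)$ is unitary and intertwines time-frequency shifts, so
$$|\mathcal Vf(a)\mathcal Vf(b)|=|(W_{\mathcal A}f,\pi(z,\zeta)W_{\mathcal A}g)|.$$
For $W$ this is the familiar formula for the short-time Fourier transform of a Wigner distribution [7, §14.5]. The change of variables preserves measure. Plancherel's theorem in $\zeta$ therefore gives
$$\int m_\Gamma^2\,d\nu_f=\int|W_{\mathcal A}f(w)|^2\,\widetilde m_\Gamma(w)\,dw,\qquad\widetilde m_\Gamma(w)=\int m_\Gamma(z)^2|W_{\mathcal A}g(w-z)|^2dz .$$
Here $W_{\mathcal A}g$ is a nonzero Schwartz function. For $\Gamma'\Subset\Gamma$, (8) with $\rho=\langle z-w\rangle$ gives $\widetilde m_{\Gamma'}\lesssim m_\Gamma^2$ and $m_{\Gamma'}^2\lesssim\widetilde m_\Gamma$. ∎

**Proposition 7.** *Let $T\in\mathcal F(\Phi,s)$ and let $\chi$ be an invertible matrix. Suppose that for every $\varepsilon>0$,*
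$$|L(\Phi a,\Phi b)-\chi L(a,b)|\le\varepsilon|L(a,b)|+C_\varepsilon .$$
*Then $WF^r_{\mathcal A}(Tf)\subset\chi WF^r_{\mathcal A}(f)$ for $f\in L^2$ and $0<r\le s$.*

*Proof.* We may assume $r<\infty$. Let $\omega\notin\chi WF^r_{\mathcal A}(f)$. By Lemma 6 there are cones $\omega\in\Gamma'\Subset\Gamma$ such that
$$G(a,b)=m_\Gamma(\chi L(a,b))\,|\mathcal Vf(a)\mathcal Vf(b)|$$
lies in $L^2$. With $\delta$ as in (8), the hypothesis gives, for all $a,b,a',b'$,
$$|L(a',b')-\chi L(a,b)|\le\delta|\chi L(a,b)|+C\langle a'-\Phi a\rangle\langle b'-\Phi b\rangle .$$
Put $\widetilde K(a',a)=|K_T(a',a)|\langle a'-\Phi a\rangle^r$. By (8),
$$m_{\Gamma'}(L(a',b'))\,|\mathcal VTf(a')\mathcal VTf(b')|\lesssim\iint\widetilde K(a',a)\widetilde K(b',b)G(a,b)\,da\,db .$$
The right side is in $L^2$ by Schur's test. Lemma 6 gives $\omega\notin WF^r_{\mathcal A}(Tf)$. ∎

## 4. Data with prescribed wave front sets

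Write $a_k\to\infty\alpha$ if $|a_k|\to\infty$ and $[a_k]\to\alpha$. We call $\alpha$ the direction of the sequence.

Let $\mathbf a=(a^1_k,\dots,a^m_k)_{k\ge1}$ satisfy $|a_k^i|\to\infty$, and $|a_k^i-a_k^j|\to\infty$ for $i\ne j$. Consider the finitely many sequences
$$Ea_k^i,\qquad Fa_k^i,\qquad L(a_k^i,a_k^j).\tag{9}$$
After passing to a subsequence, each of these is bounded or has a direction, and the same holds for $\Phi\mathbf a=(\Phi a_k^i)$. We always assume this has been done. Let $D(\mathbf a)$ be the finite set of directions of the unbounded sequences in (9).

**Lemma 8.** *Assume (7), and let $E$ and $F$ be invertible. There is $f\in L^2$ such that, for all $0<r\le s$,*
$$WF^r_{\mathcal A}(f)=D(\mathbf a),\qquad WF^r_{\mathcal A}(Tf)=D(\Phi\mathbf a).$$

*Proof.* Pass to a subsequence so sparse that:

- $|a_k^i|\ge k|a_l^j|$ whenever $l<k$;
- $a_k^i$ is at distance at least $e^{k^2}$ from every other $a_l^j$;
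- the $k$-th term of each unbounded sequence in (9), for $\mathbf a$ and for $\Phi\mathbf a$, has norm at least $e^{k^2}$.

Put $f=\sum_{k,i}2^{-k}\pi(a_k^i)g$. It suffices to prove the second identity for finite $r$, since the first is the case $T=I$.

Let $Y$ be the set of all points $L(\Phi a_k^i,\Phi a_l^j)$. We have $\langle\Phi a\rangle\asymp\langle a\rangle$, and $E,F$ are invertible. So for $k\ne l$ the term with the larger index dominates as $\max(k,l)\to\infty$. Hence the directions of sequences in $Y$ are exactly the elements of $D(\Phi\mathbf a)$.

*Upper bound.* If $\omega\notin D(\Phi\mathbf a)$, choose cones $\omega\in\Gamma'\Subset\Gamma$ with $Y\cap\Gamma$ bounded. By (8), uniformly in the indices,
$$m_{\Gamma'}(L(a',b'))\lesssim\langle a'-\Phi a_k^i\rangle^r\langle b'-\Phi a_l^j\rangle^r .$$
Expand $\mathcal VTf(a')\mathcal VTf(b')$ as a double series. The triangle inequality and (5) with $p=2$ give $\int m_{\Gamma'}^2d\nu_{Tf}<\infty$.

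*Lower bound.* Since $T$ is invertible, $\|T\pi(a)g\|_2\ge3c$ for some $c>0$ and all $a$. By (5) there is $\rho$ such that $K_T(\cdot,a)$ has $L^2$ norm at least $2c$ on the ball $B(\Phi a,\rho)$, for all $a$.

On $B(\Phi a_k^i,\rho)$, the other terms of $\mathcal VTf$ sum to $O(e^{-\min(s,1)k^2})$, by (5) with $p=\infty$. So for $k\ge k_0$, the $L^2$ norm of $\mathcal VTf$ on this ball is at least $c2^{-k}$. Consequently, for $k,l\ge k_0$, the measure $\nu_{Tf}$ gives mass at least $c^44^{-k-l}$ to a ball of fixed radius about $L(\Phi a_k^i,\Phi a_l^j)$.

Every $\omega\in D(\Phi\mathbf a)$ is the direction of a sequence $y_k$ of such centres with $|y_k|\gtrsim e^{k^2}$. Indeed, use the index pairs $(k,k)$, $(k,k_0)$ or $(k_0,k)$. Since $16^{-k}e^{2rk^2}\to\infty$, Lemma 6 gives $\omega\in WF^r_{\mathcal A}(Tf)$. ∎

## 5. Proof of Theorem 1

**(c) implies (b).** Taking $\varepsilon$ small in (1) gives $|a+b|\lesssim1+|\Phi a+\Phi b|$. So $\Phi^{-1}$ satisfies (1) with $\chi^{-1}$. Apply Proposition 7 to $T$ and to $T^{-1}$.

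By Lemma 8 every singleton is a wave front set. A symplectic matrix is determined by its action on $\mathbb S$. Hence the matrix in (b) is unique.

**(b) implies (a)** trivially.

**(a) implies (c).** For $W$, the set $D(\mathbf a)$ consists of the directions of the $a^i_k$ and of the unbounded sums $a^i_k+a^j_k$.

*Step 1. There is a continuous injection $\kappa:\mathbb S\to\mathbb S$ such that $a_k\to\infty\alpha$ implies $\Phi a_k\to\infty\kappa(\alpha)$.*

Suppose $a_k\to\infty\alpha$, and $\Phi a_k\to\infty\alpha'$ along a subsequence. Lemma 8 gives $f$ with $WF^r(f)=\{\alpha\}$ and $WF^r(Tf)=\{\alpha'\}$. By (a), $\alpha'$ depends only on $\alpha$. This defines $\kappa$, and compactness of $\mathbb S$ gives convergence of the whole sequence.

If $\alpha_j\to\alpha$, choose $t_j\ge j$ with $|[\Phi(t_j\alpha_j)]-\kappa(\alpha_j)|<1/j$. Then $t_j\alpha_j\to\infty\alpha$, so $\kappa(\alpha_j)\to\kappa(\alpha)$.

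If $\kappa(\alpha)=\kappa(\beta)$, choose $t_k,t_k'>0$ with $|\Phi(t_k\alpha)|=|\Phi(t'_k\beta)|=k$ for large $k$. Since $\Phi$ is bi-Lipschitz, $t_k\asymp t_k'\asymp k$ and $|t_k\alpha-t_k'\beta|=o(k)$. Hence $\alpha=\beta$.

*Step 2. If $a_k\to\infty\alpha$, $b_k\to\infty\beta$ and $a_k+b_k\to\infty\gamma$ with $\gamma\notin\{\alpha,\beta\}$, then $\Phi a_k+\Phi b_k\to\infty\kappa(\gamma)$.*

Necessarily $\alpha\ne\beta$, so $|a_k-b_k|\to\infty$. Put $c_k=k(|a_k|+|b_k|)\gamma$. Every subsequence has a further subsequence on which Lemma 8 applies to both families $(a,b)$ and $(a,b,c)$. Both have $D=\{\alpha,\beta,\gamma\}$. By (a),
$$D(\Phi a,\Phi b)=D(\Phi a,\Phi b,\Phi c)\ni\kappa(\gamma).$$
Since $\kappa(\gamma)$ differs from $\kappa(\alpha)$ and $\kappa(\beta)$, it must be the direction of $\Phi a_k+\Phi b_k$ on that subsequence. The claim follows.

*Step 3. The function $\Phi(a)+\Phi(-a)$ is bounded.*

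Otherwise there are $a_k\to\infty\alpha$ with $e_k=\Phi(a_k)+\Phi(-a_k)\to\infty\eta$. Note that $|e_k|\lesssim|a_k|$. For $\gamma\ne\pm\alpha$ put $b_k=-a_k+|e_k|^{1/2}\gamma$. Then $b_k$ has direction $-\alpha$, and
$$\Phi a_k+\Phi b_k=e_k+O(|e_k|^{1/2}).$$
Step 2 gives $\kappa(\gamma)=\eta$ for all such $\gamma$. This contradicts injectivity, since $n\ge2$.

*Step 4. All large-scale limits of $\Phi$ equal one symplectic matrix.*

Take arbitrary $c_k\in\mathbb R^n$ and $t_k\to\infty$, and put
$$\Psi_k(u)=\frac{\Phi(c_k+t_ku)-\Phi(c_k)}{t_k}.$$
By Arzelà–Ascoli, a subsequence converges locally uniformly to a bi-Lipschitz map $\Psi$ with $\Psi(0)=0$. We may also assume that either $c_k/t_k\to c\in\mathbb R^n$ or $c_k/t_k\to\infty\alpha$.

Consider $a_k=c_k+t_ku$ and $b_k=-(c_k+t_kv)$. In the first case, Step 2 applies whenever $c+u$ and $c+v$ are linearly independent. In the second, it applies whenever $u-v\notin\mathbb R\alpha$. By Step 3,
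$$\Phi a_k+\Phi b_k=t_k(\Psi_k(u)-\Psi_k(v))+O(1).$$
Therefore
$$[\Psi(u)-\Psi(v)]=\kappa([u-v])\tag{10}$$
for a dense set of pairs. By continuity, (10) holds for all $u\ne v$. In particular, $\kappa$ is odd.

We now use the classical parallelogram argument of affine geometry. Let $u,v$ be linearly independent. Then so are $\Psi(u),\Psi(v)$, because $\kappa$ is odd and injective. By (10), $\Psi(u+v)$ lies on both lines $\Psi(u)+\mathbb R\Psi(v)$ and $\Psi(v)+\mathbb R\Psi(u)$. Thus $\Psi(u+v)=\Psi(u)+\Psi(v)$, and by continuity $\Psi$ is linear.

The $\Psi_k$ converge locally uniformly and their derivatives converge weak-$*$ in $L^\infty$. So $\Psi_k^*(\xi\,dx)\to\Psi^*(\xi\,dx)$ in distributions. Each $\Psi_k$ is symplectic, and taking exterior derivatives shows that $\Psi$ is symplectic.

By (10), $\Psi$ acts on $\mathbb S$ as $\kappa$. Hence $\Psi=\chi$ does not depend on the sequences chosen.

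Suppose the second condition in (2) failed along $c_k$ and $|u_k|\to\infty$. Taking $t_k=|u_k|$ would contradict the uniform convergence on $\mathbb S$ of a subsequence of $\Psi_k$ to $\chi$. Together with Step 3, this proves (2), and hence (1).

**Sharpness of $r\le s$.** Let $s<r<\infty$, $d=1$, $h=0$, and
$$\sigma=V(x)=\sum_{k\ge1}k^{-2}2^{-ks}\cos(2\pi2^kx).$$
Then $\sigma\in M^{\infty,1}_s$ and $V\notin H^r_{\rm loc}$. For $t\ne0$, the function $u=e^{itV}g$ is not in $H^r_{\rm loc}$. Otherwise, composing $u/g$ with local branches of the logarithm would give $V\in H^r_{\rm loc}$.

If $WF^r(u)$ were empty, Lemma 6 would give
$$\iint\langle a+b\rangle^{2r}|\mathcal Vu(a)\mathcal Vu(b)|^2da\,db<\infty .$$
By Fubini, $\langle\cdot\rangle^r\mathcal Vu\in L^2$, and so $u\in H^r$. Thus $WF^r(u)\ne\emptyset=WF^r(g)$, although $\Phi=\mathrm{id}$. ∎

## 6. Proof of Theorem 2

By (4), $S=T\mu(\chi)^{-1}$ satisfies (7) with the map $\Phi\circ\chi^{-1}$. So we may assume $\chi=I$ and $T=S$. Write $\Phi=\mathrm{id}+\psi$.

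**(a) implies (b)** by Proposition 7, applied to $S$ and $S^{-1}$. **(b) implies (c)** trivially.

**(c) implies (a).** By Theorem 1,
$$\sup_c|\psi(c+u)-\psi(c)|=o(|u|).\tag{11}$$
Let $E,F$ belong to $W_\tau$, and put
$$R=-F^{-1}E=-\operatorname{diag}(\ell I,\ell^{-1}I),\qquad \ell=\frac{1-\tau}{\tau}\ne1 .$$
The matrices $I-R$ and $ER+F=F^{-1}(F-E)$ are invertible. We claim that
$$e(a)=E\psi(a)+F\psi(Ra)=F\big(\psi(Ra)-R\psi(a)\big)$$
is bounded.

If not, choose $a_k\to\infty\alpha$ with $e(a_k)\to\infty\eta$. By (11), $t_k=|e(a_k)|=o(|a_k|)$. For $\gamma\in\mathbb S\setminus\{\pm\eta\}$ put $b_k=Ra_k+t_kF^{-1}\gamma$. Then $|a_k-b_k|\to\infty$ and $L(a_k,b_k)=t_k\gamma$. So $D(a,b)=\{\gamma\}\cup D_0$, where $D_0$ consists of the directions of
$$E\alpha,\quad F\alpha,\quad ER\alpha,\quad FR\alpha,\quad\alpha,\quad R\alpha,\quad(ER+F)\alpha .$$
The finite set $D_0$ does not depend on $\gamma$. On the other hand, (11) gives
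$$L(\Phi a_k,\Phi b_k)=t_k(\gamma+\eta+o(1)).$$
So $[\gamma+\eta]\in D(\Phi a,\Phi b)$. This direction differs from $\gamma$, and we can choose $\gamma$ so that it is not in $D_0$. By Lemma 8 this contradicts (c), and the claim follows.

Let $\Lambda=\max(\ell,\ell^{-1})=\|R^{\pm1}\|>1$. By the claim, each scalar component $\psi_j$ satisfies $\psi_j(R^{\pm1}a)=-\Lambda\psi_j(a)+O(1)$ for one choice of sign. Iterating,
$$|\psi_j(a)|\le\Lambda^{-k}|\psi_j(R^{\pm k}a)|+C,$$
with $C$ independent of $a$ and $k$. The first term tends to $0$ as $k\to\infty$, by (11). So $\psi$ is bounded.

**(a) implies (d).** Let $Z=(x,(2\pi i)^{-1}\nabla)$, so that $(Z_j-a_j)\pi(a)=\pi(a)Z_j$. Put $\mathrm{ad}_jX=[Z_j,X]$.

Conjugation by $\mu(\mathcal A)^{-1}$ turns multiplication by $z_j$ into $(EZ)_j\otimes I+I\otimes\overline{(FZ)_j}$. Multiplying a kernel by $z_j-w_j$ means taking the commutator with $z_j$. Thus $(z-w)^\alpha k_{\mathcal A}$ corresponds to a linear combination of the operators
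$$\mathrm{ad}^\beta S\otimes\overline{\mathrm{ad}^\gamma S},\qquad|\beta|+|\gamma|=|\alpha| .$$
It therefore suffices to show that $\mathrm{ad}^\beta S:\mathcal S\to\mathcal S'$ extends boundedly to $L^2$ for $|\beta|\le s$.

For any $a,b$ we have $\mathrm{ad}_jX=(b_j-a_j)X+(Z_j-b_j)X-X(Z_j-a_j)$. Iterating gives
$$\mathrm{ad}^\beta S=(b-a)^\beta S+\sum\pm(b-a)^{\beta'}\,\Pi(Z-b)\,S\,\Pi'(Z-a).\tag{12}$$
The sum is finite, $|\beta'|<|\beta|$, and $\Pi,\Pi'$ are noncommutative monomials of degree at most $|\beta|$.

So the Gabor matrix of $\mathrm{ad}^\beta S$ is bounded by finitely many terms $\langle b-a\rangle^{|\beta|}|(S\pi(a)\varphi,\pi(b)\varphi')|$, with fixed $\varphi,\varphi'\in\mathcal S$. Moreover,
$$|(S\pi(a)\varphi,\pi(b)\varphi')|\le\iint|\mathcal V\varphi'(b'-b)|\,|K_S(b',a')|\,|\mathcal V\varphi(a'-a)|\,da'\,db' .$$
By (a), $S\in\mathcal F(\mathrm{id},s)$. Schur's test gives the required boundedness.

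**(d) implies (e)** trivially.

**(e) implies (a).** Take $b=\Phi a$ in (12). Use (5) and the standard bound $\|\Pi(Z-b)f\|_2\lesssim\|\langle\cdot-b\rangle^{\deg\Pi}\mathcal Vf\|_2$. For $1\le|\beta|\le2$ we get
$$(\mathrm{ad}^\beta S)\pi(a)g=\psi(a)^\beta S\pi(a)g+O_{L^2}(\langle\psi(a)\rangle^{|\beta|-1}).$$
For $W$, the kernel $|z-w|^2k_{\mathcal A}$ corresponds to
$$\tfrac14\sum_j\big(\mathrm{ad}_j^2S\otimes\bar S+2\,\mathrm{ad}_jS\otimes\overline{\mathrm{ad}_jS}+S\otimes\overline{\mathrm{ad}_j^2S}\big).$$
This operator is bounded, by (e) and the boundedness of $S\otimes\bar S$. It sends the unit vector $\pi(a)g\otimes\overline{\pi(a)g}$ to a vector of norm at least
$$|\psi(a)|^2\|S\pi(a)g\|_2^2-C\langle\psi(a)\rangle .$$
Since $S$ is invertible, $\psi$ is bounded. ∎

## 7. Proof of Corollary 3

(i) The hypotheses give $|\nabla p(a)+\nabla p(b)|\le\varepsilon|a+b|+C_\varepsilon$ for every $\varepsilon>0$. Write $\chi_t=e^{tA}$ and $y(t)=\Phi_ta+\Phi_tb$. Then $|\dot y-Ay|\le\varepsilon|y|+C_\varepsilon$. For $\varepsilon\le1$, Gronwall's inequality and Duhamel's formula give
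$$|y(t)-\chi_ty(0)|\le C_t(\varepsilon|y(0)|+C_\varepsilon).$$
This yields (1).

(ii) Duhamel's formula shows that $\Phi_t-\chi_t$ is bounded, locally uniformly in $t$.

(iii) For $m\le1$, apply (i).

Let $1<m<2$. Then $\nabla^2V\to0$ at infinity. Integrating along segments gives $\sup_c|\nabla V(c+u)-\nabla V(c)|=o(|u|)$. So (i) applies if $V$ is even on $|x|\ge1$.

Conversely, the flow is $\dot x=4\pi\xi$, $\dot\xi=\nabla V(x)/2\pi$. Start it at $(\rho\omega,0)$, with $|\omega|=1$ and $\rho\to\infty$. By Gronwall's inequality, $x=\rho\omega+O(\rho^{m-1})$ for bounded times. Hence
$$\xi(t)=\frac{t}{2\pi}\rho^{m-1}\big(\nabla V(\omega)+o(1)\big).\tag{13}$$
For $t\ne0$, the first condition in (2) forces $\nabla V(\omega)+\nabla V(-\omega)=0$. Euler's identity then gives $V(\omega)=V(-\omega)$. Formula (13) also shows that $\Phi_t-\chi_t$ is unbounded when $V=|x|^m$ at infinity, so the kernel estimate fails in that case.

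Let $m=2$, and let $V_0$ be the homogeneous extension of $V|_{|x|\ge1}$. Then $\nabla V_0$ is Lipschitz and $\nabla V-\nabla V_0$ is bounded. So $\Phi_t$ is at bounded distance from the flow $\Phi_t^0$ for $V_0$, which is positively homogeneous of degree one. Condition (2) forces $\Phi^0_t$ to be linear. If this holds for all $t$, differentiating at $t=0$ shows that $\nabla V_0$ is linear. The converse follows from (i). ∎

## 8. Proof of Theorem 4

### The factorization

Let $\lambda_0=s+1/q-1$, and let $I_t$ be the interval between $0$ and $t$. The functional $\|\cdot\|_{q,s}^q$ is subadditive, and $\|\Theta*\Theta'\|_{q,s}\le C\|\Theta\|_{q,s}\|\Theta'\|_{q,s}$.

For $\Theta\ge0$ put $\bar\Theta(z)=\int_{I_t}\Theta(\chi_\theta z)\,d\theta$. We claim that
$$\|\bar\Theta\|_{q,s}\lesssim\|\Theta\|_{q,\lambda_0}.\tag{14}$$
By subadditivity it suffices to treat $\Theta=1_{C_k}$. Let $w_j$ be the measure of $\{\theta\in I_t:\chi_\theta C_j\cap C_k\ne\emptyset\}$. Then $\sup_{C_j}\bar\Theta\le w_j$ and $\sum_jw_j\lesssim1$.

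If $w_j\ne0$, then $j$ is within bounded distance of the curve $\theta\mapsto\chi_\theta^{-1}k$, which has length $O(|k|)$. There are $O(\langle k\rangle)$ such $j$, and they satisfy $\langle j\rangle\lesssim\langle k\rangle$. Hölder's inequality gives
$$\sum_jw_j^q\langle j\rangle^{sq}\lesssim\langle k\rangle^{sq+1-q}=\langle k\rangle^{q\lambda_0},$$
which proves (14).

Since $\Phi_\theta-\chi_\theta$ is bounded locally uniformly in $\theta$, Fact A holds with $\chi_\theta$ in place of $\Phi_\theta$. Composing kernels and using Fact B gives
$$|K_{B(\theta)}(b,a)|\le\Theta(\chi_\theta(b-a))\quad(\theta\in I_t),\qquad\|\Theta\|_{q,\lambda_0}<\infty .$$
Here $\Theta$ is a multiple of the envelope of $\mathrm{Op}(\sigma)$ convolved twice with $\langle\cdot\rangle^{-N}$, for large $N$.

Convolution is commutative. So the Gabor matrix of the $m$-th term of (6) is at most $\bar\Theta^{*m}(b-a)/m!$. By (14), the sum of these envelopes has finite $\|\cdot\|_{q,s}$. Finally, the Gabor matrix of $\mu(\chi_t)^{-1}U_0(t)$ is $O(\langle b-a\rangle^{-N})$ for every $N$. Fact B, applied to $\mu(\chi_t)^{-1}U_0(t)P(t)$, gives (3).

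### Optimality

After rescaling $t$ and $V$, we may take $H=\Delta/4\pi+V$. Write $B_V(\theta)$ and $P_V=P(t)$ for the operators in (6). If (3) held, Fact B would give
$$\sup_a\int|K_{P_V}(b,a)|^q\langle b-a\rangle^{sq}db<\infty .\tag{15}$$

Let $e_N(x)=e^{2\pi iNx}$. Taking Fourier transforms shows that
$$B_{e_N}(\theta)f(x)=e^{\pi i\theta N^2}e^{2\pi iNx}f(x+\theta N).$$
In particular, $\|B_{e_N}(\theta)\|_{\mathrm{id},0}$ is a constant independent of $N$ and $\theta$. Put
$$a_N=(0,-N/2),\qquad\Omega_N=\Big[-\frac{2tN}3,-\frac{tN}3\Big]\times\Big[\frac N2-1,\frac N2+1\Big].$$
At $a_N$ the oscillation in $\theta$ cancels:
$$\int_0^tB_{e_N}(\theta)\pi(a_N)g(x)\,d\theta=\frac{e^{\pi iNx}}N\int_x^{x+tN}g(y)\,dy .$$
Uniformly for $(y,N/2+\eta)\in\Omega_N$, the transform $\mathcal V$ of this function has modulus $N^{-1}(\hat g(0)\hat g(\eta)+o(1))$. The corresponding term for $e_{-N}$ is a superposition of Gaussians at frequency $-3N/2$, so it contributes $O(e^{-cN^2})$.

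Let $A_N=i\int_0^tB_{e_N+e_{-N}}(\theta)\,d\theta$. We have shown that there is $\delta>0$ such that, for all large $N$,
$$|K_{A_N}(b,a_N)|\ge2\delta/N\qquad(b\in\Omega_N).\tag{16}$$

Take $0<\varepsilon\le\frac12$ and increasing positive integers $N_k$, and put
$$V=\sum_{k\ge1}c_k(e_{N_k}+e_{-N_k}),\qquad c_k=\varepsilon^kN_k^{-\lambda}.$$
This $V$ is real and periodic. It lies in $M^{\infty,q}_\lambda$, because $\sum(c_kN_k^\lambda)^q<\infty$.

Let $V_{<k}$ be the sum of the first $k-1$ terms. We have $\sum_jc_j\le2\varepsilon$ and $\sum_{j>k}c_j\le2\varepsilon c_k$. Subtract the Dyson series for $V$ and $V_{<k}$. In the norm $\|\cdot\|_{\mathrm{id},0}$, the first-order terms differ by $c_kA_{N_k}+O(\varepsilon c_k)$. The terms of order $m\ge2$ differ by at most $mCc_k(C\varepsilon)^{m-1}t^m/m!$. Hence
$$\|P_V-P_{V_{<k}}-c_kA_{N_k}\|_{\mathrm{id},0}\le C_t\,\varepsilon c_k,\tag{17}$$
where $C_t$ does not depend on $\varepsilon$, $k$ or the $N_j$. Fix $\varepsilon$ with $(C_t+1)\varepsilon/\delta\le t/3$.

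By the proof of Lemma 5, $P_{V_{<k}}\in\mathcal F(\mathrm{id},\lambda+1)$. Also $|b-a_N|\asymp N$ on $\Omega_N$. So we can choose $N_k$ inductively, large enough that (16) holds and
$$\int_{\Omega_{N_k}}|K_{P_{V_{<k}}}(b,a_{N_k})|\,db\le\varepsilon c_k,\qquad\varepsilon^kN_k^{s+1/q-1-\lambda}\ge k .$$

By (17) and Chebyshev's inequality, the set of $b\in\Omega_{N_k}$ with
$$|K_{P_V}(b,a_{N_k})-c_kK_{A_{N_k}}(b,a_{N_k})|>\delta c_k/N_k$$
has measure at most $tN_k/3=|\Omega_{N_k}|/2$. On the rest of $\Omega_{N_k}$, (16) gives $|K_{P_V}(b,a_{N_k})|\ge\delta c_k/N_k$. Therefore
$$\int|K_{P_V}(b,a_{N_k})|^q\langle b-a_{N_k}\rangle^{sq}db\gtrsim N_k^{1+sq}(c_k/N_k)^q\ge k^q .$$
This contradicts (15). ∎

## References

1. E. Cordero, G. Giacchi, L. Rodino, *Wigner analysis of operators. Part II: Schrödinger equations*, arXiv:2208.00505.
2. E. Cordero, L. Rodino, *Wigner analysis of operators. Part I: pseudodifferential operators and wave fronts*, arXiv:2106.02722.
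3. E. Cordero, K. Gröchenig, F. Nicola, L. Rodino, *Generalized metaplectic operators and the Schrödinger equation with a potential in the Sjöstrand class*, J. Math. Phys. 55 (2014); arXiv:1306.5301.
4. G. Giacchi, D. Tramontana, *On the microlocal phase-space concentration of Wigner distributions associated with Schrödinger evolutions*, arXiv:2511.19733.
5. G. Giacchi, L. Rodino, D. Tramontana, *The metaplectic semigroup and its applications to time-frequency analysis and evolution operators*, arXiv:2601.22252.
6. E. Cordero, G. Giacchi, L. Rodino, *Wigner analysis of operators. Part III: Controlling ghost frequencies*, arXiv:2412.01960.
7. K. Gröchenig, *Foundations of Time-Frequency Analysis*, Birkhäuser, 2001.
8. D. Tataru, *Phase space transforms and microlocal analysis*, in Phase Space Analysis of Partial Differential Equations, Vol. II, Scuola Normale Superiore, Pisa, 2004.
9. H. Koch, D. Tataru, *Dispersive estimates for principally normal pseudodifferential operators*, Comm. Pure Appl. Math. 58 (2005).
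10. K. Gröchenig, *Time-frequency analysis of Sjöstrand's class*, Rev. Mat. Iberoam. 22 (2006).
11. F. Bastianoni, E. Cordero, *Characterization of smooth symbol classes by Gabor matrix decay*, J. Fourier Anal. Appl. 28 (2022).
12. E. Cordero, G. Giacchi, *Quasi-Banach algebras and Wiener properties for pseudodifferential and generalized metaplectic operators*, arXiv:2211.04080.
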